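\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{dv}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Collapsing K3 metrics without weighted spaces]{Collapsing hyperk\"ahler metrics on the K3 surface without weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Foscolo's theorem that the K3 surface carries hyperk\"ahler metrics collapsing to $T^3/\Z_2$ with prescribed ALF gravitational instantons as bubbles. At the scale of the collapsing circle the approximate solutions have bounded geometry, and their error is small in an ordinary Sobolev norm. The correction, regarded as a triple of closed $2$--forms, solves a quadratic equation whose linear part has a right inverse of $L^2$--norm at most $\sqrt2$ on every compact oriented $4$--manifold. The contraction principle therefore applies directly.
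\end{abstract}

\maketitle

\section{Introduction}

Yau's theorem provides Ricci-flat metrics on the K3 surface but says little about their shape. Near the boundary of the moduli space they can be described by gluing. The oldest example is the Kummer construction, in which sixteen Eguchi--Hanson spaces resolve the singularities of $T^4/\Z_2$; see \cite{Donaldson:Kummer}. Page \cite{Page} proposed shrinking one circle of the $4$--torus, so that the limit becomes $T^3/\Z_2$ and the bubbles have cubic volume growth. Such bubbles are called ALF gravitational instantons. They are of cyclic or dihedral type according to whether their tangent cone at infinity is $\R^3$ or $\R^3/\Z_2$. Foscolo showed that Page's example belongs to a much larger family.

\begin{theorem}[Foscolo {\cite[Theorem 1.1]{Foscolo}}]\label{thm:main}
Let $M_1,\dots,M_8$ be ALF spaces of dihedral type and $N_1,\dots,N_n$ ALF spaces of cyclic type, and suppose that their Euler characteristics add up to $24$. Then the K3 surface carries a family of hyperk\"ahler metrics which collapses to $T^3/\Z_2$, has bounded curvature away from $n+8$ points, and has the given spaces as its rescaled limits at those points.
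\end{theorem}

The purpose of this paper is to give a simpler proof. We prove the precise form of the result, \cite[Theorem 6.15]{Foscolo}, in which the flat torus and the positions of the cyclic bubbles are also prescribed. This is Theorem \ref{thm:precise} below.

The proof in \cite{Foscolo} has a geometric part and an analytic part. In the first, the ALF spaces are glued into a Gibbons--Hawking metric with circle fibres of size $\epsilon$ over a punctured torus. The outcome is a triple $\omega$ of closed $2$--forms which is almost hyperk\"ahler. In the second, $\omega$ is corrected by harmonic forms and by $da$, for a triple $a$ of $1$--forms. This requires a uniform estimate for $d^*+d^+$ in weighted H\"older spaces. The estimate is proved by contradiction, using Fourier analysis along the fibres and Liouville theorems on three kinds of limit space.

Later gluing constructions of collapsing hyperk\"ahler metrics, both compact \cite{HSVZ,CVZ} and non-compact \cite{Schroers:Singer,Salm}, also rest on a linear theory adapted to the particular degeneration. In some settings this theory can be reduced to the scalar Laplacian, as in Sun--Zhang \cite{Sun:Zhang}. Recent studies of Foscolo's metrics \cite{Hattori,Picard:Trinca} start from the original construction.

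We keep Foscolo's geometric ansatz, which has a precursor in work of Sen \cite{Sen}, and replace the linear theory by three observations.
\begin{enumerate}
\item The equation involves $da$ but not $a$. On a compact oriented $4$--manifold $\|d^+a\|_{L^2}=\|d^-a\|_{L^2}$, so $d^+a$ controls $da$ with a constant that does not depend on the metric.
\item If we scale the circle fibres to have length about $2\pi$, the glued manifolds become large but have bounded geometry. Local elliptic estimates then turn (i) into a uniform bound in the Sobolev space $L^2_4$, where multiplication is also uniformly bounded.
\item At this scale a crude gluing has an error of size $\epsilon$ on a set of volume $O(\epsilon^{-1})$. The $L^2_4$--norm of the error is therefore $O(\epsilon^{1/2})$.
\end{enumerate}
No weights, limit spaces or Fourier decompositions are needed, and we do not have to know the Betti numbers of the glued manifold in advance. Nor do the ALF spaces have to be adjusted to match the background to higher order.

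The individual tools are not new. The formalism of triples is Donaldson's \cite{Donaldson:forms}. The identity in (i) is classical, and the operator $d^+a\mapsto d^-a$ is the analogue of the Beurling transform used by Donaldson--Sullivan \cite{Donaldson:Sullivan}. The closest precedent for our argument is Joyce's existence theorem for $G_2$--metrics \cite[\S\S11.6--11.8]{Joyce}, which combines a global $L^2$--estimate with local estimates at the scale of the injectivity radius. Bazaikin \cite{Bazaikin} applied that theorem to K3 metrics near an orbifold limit. Uniform Sobolev multiplication is obtained as in \cite{Donaldson:Kummer}. Our contribution is to show that these tools suffice for Foscolo's collapsing family.

We use none of these gluing theorems and no lemma of \cite{Foscolo}. Apart from textbook material, we quote only the asymptotic form and the Euler characteristics of ALF spaces, recalled in Section \ref{sec:ALF}. They are also the starting point of \cite{Foscolo}.

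\begin{remark*}
The weighted estimates in \cite{Foscolo} bound the correction by a higher power of $\epsilon$ than our $\epsilon^{1/2}$. That rate is not part of the statement of the theorem, and we do not try to recover it.
\end{remark*}

\subsection*{Plan of the paper}
Section \ref{sec:triples} writes the hyperk\"ahler condition as a quadratic fixed point problem. Sections \ref{sec:ALF} and \ref{sec:background} describe the two kinds of building block, and Section \ref{sec:approx} glues them. In Section \ref{sec:perturb} we solve the equation and prove the theorem. Constants $C,C_l$ may depend on the torus, the punctures and the ALF spaces, but never on $\epsilon$.

\section{Definite triples and a quadratic equation}\label{sec:triples}

A triple $\omega=(\omega_1,\omega_2,\omega_3)$ of $2$--forms on an oriented $4$--manifold $X$ is \emph{definite} if the matrix $(\omega_i\wedge\omega_j)$ is everywhere positive definite. There is then a unique metric $g_\omega$ for which the $\omega_i$ are self-dual and the matrix $Q$ given by
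\[
\tfrac12\,\omega_i\wedge\omega_j=Q_{ij}\dv_{g_\omega}
\]
has determinant $1$. At each point $g_\omega$ is a universal smooth function of the value of $\omega$, and $g_{\lambda\omega}=\lambda g_\omega$ for $\lambda>0$. We call $\omega$ \emph{hyperk\"ahler} if it is closed and $\frac12\omega_i\wedge\omega_j=\delta_{ij}\mu$ for some volume form $\mu$. In that case $Q=I$, the $\omega_i$ are parallel and $g_\omega$ is a hyperk\"ahler metric; see \cite[Lemma 6.8]{Hitchin} and \cite{Donaldson:forms}.

\subsection{The equation}
Fix a closed definite triple $\omega$. For triples $\alpha,\beta$ of $2$--forms define a matrix $[\alpha,\beta]$ by $\frac12\alpha_i\wedge\beta_j=[\alpha,\beta]_{ij}\dv_{g_\omega}$. Matrices act on triples as on column vectors, and $\alpha^+$ is the self-dual part of $\alpha$ for $g_\omega$.

\begin{lemma}\label{lem:equation}
If $\eta$ is a smooth closed triple satisfying
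\begin{equation}\label{eq:main}
\eta^+=\tfrac12\big(I-Q-[\eta,\eta]\big)Q^{-1}\omega,
\end{equation}
then $\omega+\eta$ is hyperk\"ahler.
\end{lemma}

\begin{proof}
We have $[\eta,\omega]=[\eta^+,\omega]=\frac12(I-Q-[\eta,\eta])$. This matrix is symmetric, so it also equals $[\omega,\eta]$. Hence $[\omega+\eta,\omega+\eta]=I$.
\end{proof}

Note that \eqref{eq:main} is preserved when $\omega$ and $\eta$ are multiplied by the same positive constant.

\subsection{A right inverse}
If $\eta$ is a closed $2$--form then $d^*(*\eta)=0$, and so
\begin{equation}\label{eq:first:order}
(d+d^*)\eta=2\,d^*\eta^+.
\end{equation}
The next lemma is the only global estimate in the paper.

\begin{lemma}\label{lem:T}
On any compact oriented Riemannian $4$--manifold there is a linear map $T$ from self-dual $2$--forms to closed $2$--forms such that
\[
(T\xi)^+=\xi,\qquad \|T\xi\|_{L^2}\le\sqrt2\,\|\xi\|_{L^2}.
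\]
\end{lemma}

\begin{proof}
The Hodge star preserves harmonic $2$--forms and exchanges exact and coexact ones. The Hodge decomposition of a self-dual form therefore reads $\xi=\zeta+da+*da$, with $\zeta$ harmonic and self-dual. Put $T\xi=\zeta+2\,da$. Then $(T\xi)^+=\xi$, and by orthogonality
\[
\|T\xi\|_{L^2}^2=\|\zeta\|_{L^2}^2+4\|da\|_{L^2}^2\le 2\big(\|\zeta\|_{L^2}^2+2\|da\|_{L^2}^2\big)=2\|\xi\|_{L^2}^2.\qedhere
\]
\end{proof}

\section{ALF spaces}\label{sec:ALF}

\subsection{The model ends}
Let $V>0$ be a function on an open subset of $\R^3$, and let $\theta$ be a connection on a principal $\R/2\pi\Z$--bundle over it with $d\theta=*dV$. The Gibbons--Hawking ansatz \cite{Gibbons:Hawking} is the hyperk\"ahler triple
\begin{equation}\label{eq:GH}
\omega_i=dx_i\wedge\theta+V*dx_i,\qquad g_\omega=V\,dx^2+V^{-1}\theta^2.
\end{equation}

Write $r=|x|$. For $k\in\Z$ let $(E_k,\theta_k)$ be the circle bundle with connection over $\R^3\setminus\{0\}$, pulled back from $S^2$, with $d\theta_k=*d(k/2r)$. We say that $E_k$ has degree $k$. Let $\omega^k$ and $g_k$ be given by \eqref{eq:GH} with $V=1+k/2r$, for $r>|k|$. The dilations $\delta_s(x)=sx$ lift to $E_k$ and preserve $\theta_k$. For even $k$ there is a standard involution $\iota$ of $E_k$, covering $x\mapsto-x$ and reversing the circle action, with $\iota^*\theta_k=-\theta_k$. It preserves $\omega^k$ and commutes with dilations.

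For a tensor $u$ on the end of $E_k$ we write $u=O_\infty(r^\nu)$ if $|\nabla^lu|\le C_l\,r^{\nu-l}$ for all $l\ge0$, with respect to $g_k$. Over the cone on a small disc in $S^2$ we have $\theta_k=dt+A$, with $A$ pulled back from the disc. In the coordinates $(x,t)$ the $l$--th derivatives of the components of $g_k-dx^2-dt^2$ are $O(r^{-1-l})$. Hence bounds of the form $O_\infty(r^\nu)$ can be checked on partial derivatives of components in these coordinates.

\begin{definition}\label{def:ALF}
A complete hyperk\"ahler $4$--manifold $(M,g)$ is an \emph{ALF space} if, outside a compact set, it is identified with one of
\begin{enumerate}
\item $\{r>R_0\}\subset E_k$, where $k\ge0$ (\emph{cyclic type} $A_{k-1}$),
\item $\{r>R_0\}/\iota\subset E_k/\iota$, where $k=2m-4$, $m\ge0$ (\emph{dihedral type} $D_m$),
\end{enumerate}
in such a way that $g-g_k=O_\infty(r^{-3})$.
\end{definition}

This is the class of spaces used in \cite[Definition 3.6]{Foscolo}. By work of Minerbe \cite{Minerbe:ALF,Minerbe:Ak} and Chen--Chen \cite[Theorem 1.1]{Chen:Chen} it contains, up to scale, every complete hyperk\"ahler $4$--manifold with cubic volume growth and faster than quadratic curvature decay. From the classification \cite{Minerbe:Ak,Chen:Chen} we need only the Euler characteristics
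\begin{equation}\label{eq:Euler}
\chi(A_{k-1})=k,\qquad \chi(D_m)=m+1.
\end{equation}

\subsection{Asymptotics of the triple}
To glue closed forms we need the decay in Definition \ref{def:ALF} at the level of primitives. As in \cite{Foscolo}, these are found by radial integration.

\begin{lemma}\label{lem:ALF}
The metric of an ALF space $M$ is induced by a hyperk\"ahler triple $\omega^M$ which on the end has the form
\[
\omega^M=\omega^k+da,\qquad a=O_\infty(r^{-2}).
\]
In the dihedral case the triple of $1$--forms $a$ is $\iota$--invariant.
\end{lemma}

\begin{proof}
We work on $E_k$. We may assume that the hyperk\"ahler orientations of $g$ and $g_k$ agree. For $k=0$ this is arranged by the reflection $t\mapsto-t$. For $k\ne0$ it is automatic. Otherwise one curvature tensor would be self-dual and the other anti-self-dual, and since they differ by $O(r^{-5})$ both would be $O(r^{-5})$. But the sectional curvature of $g_k$ on the plane spanned by $\partial_r$ and $\partial_t$ is $-\frac12(V^{-1})''\sim k/2r^3$.

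Let $\omega^M$ be a hyperk\"ahler triple for $g$. It is self-dual and parallel for $g$, while $\omega^k$ is a parallel frame of self-dual forms for $g_k$. Hence $\omega^M=B\omega^k+O_\infty(r^{-3})$ for a matrix function $B$ with $dB=O_\infty(r^{-4})$. The level sets of $r$ are connected and have diameter $O(r)$, so integration gives $B=B_\infty+O_\infty(r^{-3})$ with $B_\infty$ constant, and necessarily orthogonal. After replacing $\omega^M$ by $B_\infty^{-1}\omega^M$, the closed triple $\sigma=\omega^M-\omega^k$ is $O_\infty(r^{-3})$.

The components of $\delta_s^*\sigma$ are $O(s^2(sr)^{-3})$ and tend to zero as $s\to\infty$. By Cartan's formula, $\sigma=da$ with
\[
a=-\int_1^\infty\delta_s^*\big(r\partial_r\lrcorner\,\sigma\big)\,\frac{ds}{s}.
\]
The $l$--th derivatives of the components of $\delta_s^*(r\partial_r\lrcorner\,\sigma)$ are at most $C_l\,s^{1+l}(sr)^{-2-l}=C_l\,s^{-1}r^{-2-l}$. So the integral converges and $a=O_\infty(r^{-2})$. It is $\iota$--invariant when $\sigma$ is.
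\end{proof}

\section{The background metric over a punctured torus}\label{sec:background}

\subsection{An equivariant monopole}
Let $(\T,g_\T)$ be a flat $3$--torus with local Euclidean coordinates $y$. Let $q_1,\dots,q_8$ be the fixed points of $\tau(y)=-y$, and let $\pm p_1,\dots,\pm p_n$ be $2n$ further distinct points. Denote the set of all these punctures by $S$, put $\T^*=\T\setminus S$, and let $\rho$ be the distance to $S$. Choose $\rho_0>0$ so that the closed $\rho_0$--balls about the punctures are embedded and disjoint. Fix integers $m_j,k_i\ge0$ with
\begin{equation}\label{eq:balance}
\sum_{j=1}^8m_j+\sum_{i=1}^nk_i=16.
\end{equation}
Assign the charges $k(q_j)=2m_j-4$ and $k(\pm p_i)=k_i$. By \eqref{eq:balance} they add up to zero.

\begin{prop}\label{prop:monopole}
There exist a $\tau$--invariant harmonic function $h$ on $\T^*$, a circle bundle $P\to\T^*$ with a connection $\theta$ such that $d\theta=*dh$, and an involution $\tilde\tau$ of $P$ covering $\tau$ with $\tilde\tau^*\theta=-\theta$. Over the punctured $\rho_0$--ball about a puncture of charge $k$ we can identify $P$ with $E_k$ so that
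\[
h=\frac{k}{2\rho}+f,\qquad\theta=\theta_k+b,
\]
where the function $f$ and the $1$--form $b$ are smooth on the closed ball. At each $q_j$ this identification takes $\tilde\tau$ to $\iota$.
\end{prop}

\begin{proof}
Since the total charge vanishes, there is a unique $h$ of mean zero such that $d^*dh$ is the sum of the point masses $2\pi k(p)$ at $p\in S$. It is $\tau$--invariant by uniqueness. Near each puncture $f=h-k/2\rho$ is smooth and harmonic.

With coefficients in $G=\Z$ or $\R$, the pair $(\T,\T^*)$ gives an exact sequence
\[
H^2(\T;G)\longrightarrow H^2(\T^*;G)\longrightarrow G^S\overset{\Sigma}{\longrightarrow}G,
\]
whose middle map is evaluation on small spheres about the punctures. By \eqref{eq:balance} there is thus a Hermitian line bundle $L\to\T^*$ of degree $m_j-2$ at $q_j$, degree $k_i$ at $p_i$ and degree $0$ at $-p_i$. Let $P$ be the unit circle bundle of $L\otimes\tau^*\overline L$. Both $\tau$ and conjugation change the sign of degrees, so $P$ has degree $k(p)$ at each $p\in S$. The formula $\tilde\tau(u\otimes\bar v)=v\otimes\bar u$ defines an involution of $P$ which covers $\tau$ and reverses the circle action.

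By averaging, choose a connection $\theta'$ with $\tilde\tau^*\theta'=-\theta'$. The closed form $*dh-d\theta'$ is odd under $\tau$. Its integrals over the small spheres vanish, so its class comes from $H^2(\T;\R)$, on which $\tau$ acts trivially. The class is both odd and even, hence zero. Adding an odd primitive of this form to $\theta'$ gives $\theta$.

On the ball about a puncture choose $b$ with $db=*df$, taking $b$ odd at the $q_j$. The connections $\theta-b$ and $\theta_k$ have the same curvature, and the punctured ball is simply connected, so they are isomorphic. At $q_j$ the gauge transformation $\tilde\tau\iota$ then preserves $\theta_k$, so it is a constant $e^{i\varphi}$. Thus $\tilde\tau=e^{i\varphi/2}\,\iota\,e^{-i\varphi/2}$, and a constant rotation of the isomorphism makes $\tilde\tau=\iota$.
\end{proof}

\subsection{The background at the scale of the fibres}
For small $\epsilon>0$ apply \eqref{eq:GH} with $x=y/\epsilon$ and $V=1+\epsilon h$. This gives
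\begin{equation}\label{eq:background}
\omega^\gh_i=\epsilon^{-1}dy_i\wedge\theta+\epsilon^{-2}V*dy_i,\qquad
g^\gh=\epsilon^{-2}Vg_\T+V^{-1}\theta^2,
\end{equation}
where $*$ is the Hodge star of $g_\T$. Since $|h|\le C/\rho$, this is a hyperk\"ahler triple wherever $\rho/\epsilon$ is large. It is $\tilde\tau$--invariant and descends to the free quotient by $\tilde\tau$.

Near a puncture we centre $y$ at the puncture and compose the identification of Proposition \ref{prop:monopole} with $\delta_{1/\epsilon}$. Then $P$ is identified there with $\{r\le\rho_0/\epsilon\}\subset E_k$, and $r=\rho/\epsilon$.

\begin{lemma}\label{lem:background}
\begin{enumerate}
\item Near a puncture of charge $k$, for $|k|+1\le r\le\rho_0/\epsilon$,
\[
\omega^\gh=\omega^k+dc,\qquad|\nabla^lc|\le C_l\,\epsilon\,r^{1-l}\quad(l\ge0).
\]
At the $q_j$ the triple of $1$--forms $c$ is $\iota$--invariant.
\item There is $\kappa\in(0,\frac12)$ such that the following holds for $y_0\in\T^*$ and $0<s\le\kappa\rho(y_0)$. For a suitable fibre coordinate $t$, use $z=(y-y_0,\epsilon t)/s$ to identify the universal cover of $P|_{B_s(y_0)}$ with $B^3_1\times\R$. Then $(\epsilon/s)^2\omega^\gh$ differs from the Euclidean triple by at most $C_l\,\epsilon/\rho(y_0)$ in $C^l$, for every $l$.
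\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\omega^\gh_i-\omega^k_i=\epsilon^{-1}(dy_i\wedge b+f*dy_i)$. The form in brackets is closed, smooth on the whole ball and independent of $\epsilon$. It is $\tau$--invariant at the $q_j$. The radial Poincar\'e lemma gives it a smooth primitive $\sum_j\gamma_{ij}(y)\,dy_j$ with $\gamma_{ij}(0)=0$ and the same invariance. Take $c_i=\sum_j\gamma_{ij}(\epsilon x)\,dx_j$. Its components are $O(\epsilon r)$, and for $l\ge1$ their $l$--th derivatives are $O(\epsilon^l)=O(\epsilon r^{1-l})$.

(ii) Choose $\kappa$ so that all these balls are embedded. On $B_s(y_0)$ we have $|\partial^lh|\le C_l\,\rho(y_0)^{-1-l}$. In the radial gauge centred at $y_0$ we have $\theta=dt+\sum_j\beta_j\,dy_j$, and the $\beta_j$ obey the same bounds because $d\theta=*dh$. The claim now follows from
\[
(\epsilon/s)^2\omega^\gh_i=dz_i\wedge\Big(dz_4+\epsilon\sum_{j=1}^3\beta_j\,dz_j\Big)+(1+\epsilon h)*_{\R^3}dz_i.\qedhere
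\]
\end{proof}

\section{The approximate solution}\label{sec:approx}

\subsection{The manifold and the triple}
Choose a $D_{m_j}$ ALF space $M_j$ for each $q_j$ and an $A_{k_i-1}$ ALF space $N_i$ for each pair $\pm p_i$. We write $M$ for any one of them. Subsets $\{r<\text{const}\}$ of $M$ are understood to include the compact core. Set
\[
R=\epsilon^{-1/3}.
\]
Let $X_\epsilon$ be the union of $(P|_{\{\rho>\epsilon R/2\}})/\tilde\tau$ and the $n+8$ pieces $\{r<3R\}\subset M$, glued along the regions $\{R/2<r<3R\}$ of $E_k$ or $E_k/\iota$. For small $\epsilon$ this is a compact connected oriented $4$--manifold. Circle bundles and their free quotients have Euler characteristic zero, so \eqref{eq:Euler} and \eqref{eq:balance} give
\begin{equation}\label{eq:24}
\chi(X_\epsilon)=\sum_j(m_j+1)+\sum_ik_i=24.
\end{equation}

Fix a smooth function $\psi$ on $\R$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. With $a$ and $c$ as in Lemmas \ref{lem:ALF} and \ref{lem:background}(i), define
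\begin{equation}\label{eq:glued}
\omega_\epsilon=
\begin{cases}
\omega^M+d\big(\psi(r/R)\,(c-a)\big)&\text{on }\{r<3R\}\subset M,\\
\omega^\gh&\text{on }\{\rho>2\epsilon R\}.
\end{cases}
\end{equation}
Both expressions equal $\omega^k+dc$ on the overlap, so $\omega_\epsilon$ is a smooth closed triple on $X_\epsilon$.

\subsection{Bounded geometry and the size of the error}
We say that a family of manifolds with definite triples $\omega$ has \emph{bounded geometry} if the injectivity radii of the metrics $g_\omega$ have a positive lower bound and, for each $l\ge0$, $|\nabla^l\Rm|+|\nabla^l\omega|$ is uniformly bounded. Then $Q$ and $Q^{-1}$ are uniformly bounded with all their derivatives, because $\det Q=1$. All norms below are the usual ones for $g_\omega$. In particular $\|u\|_{L^2_4}^2=\sum_{l\le4}\int|\nabla^lu|^2$.

\begin{prop}\label{prop:error}
For small $\epsilon$ the triples $\omega_\epsilon$ are definite, the family $(X_\epsilon,\omega_\epsilon)$ has bounded geometry, and the matrix $Q_\epsilon$ of $\omega_\epsilon$ satisfies
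\[
\|Q_\epsilon-I\|_{C^l}\le C_l\,\epsilon,\qquad\|Q_\epsilon-I\|_{L^2_4}\le C\epsilon^{1/2}.
\]
\end{prop}

\begin{proof}
On $\{R\le r<3R\}$ we have
\[
|\nabla^l(c-a)|\le C_l\,(\epsilon+R^{-3})R^{1-l}=2C_l\,\epsilon R^{1-l},
\]
and the $l$--th derivatives of $\psi(r/R)$ are $O(R^{-l})$. Hence $\omega_\epsilon-\omega^M$ is $O(\epsilon)$ in every $C^l$ on $\{r<3R\}$. This proves definiteness and the first estimate. Moreover $Q_\epsilon=I$ outside the necks $\{R\le r\le2R\}$, whose volume is $O(R^3)=O(\epsilon^{-1})$. This gives the second estimate.

Each of the fixed spaces $(M,\omega^M)$ has bounded geometry by Definition \ref{def:ALF}. The required bounds for $\omega_\epsilon$ follow at points with $r\le5R/2$. By Lemma \ref{lem:background}(ii) with $s=\epsilon$, every other point lies on the central circle of an embedded copy of $B^3_1\times\R/2\pi\Z$ on which $\omega_\epsilon$ is within $C_l/R$ of the flat triple in $C^l$. So the bounds hold there too.
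\end{proof}

\section{Correction to a hyperk\"ahler triple}\label{sec:perturb}

\subsection{Existence}
The existence result uses nothing about $X_\epsilon$ beyond Proposition \ref{prop:error}.

\begin{prop}\label{prop:existence}
Consider a family of compact $4$--manifolds with closed definite triples which has bounded geometry. There are constants $e_0,C>0$ such that, on each member with $e=\|Q-I\|_{L^2_4}\le e_0$, equation \eqref{eq:main} has a closed solution $\eta\in L^2_4$ with
\[
\|\eta\|_{C^{1,1/2}}+\|\eta\|_{L^2_4}\le Ce.
\]
\end{prop}

\begin{proof}
Bounded geometry provides normal coordinate balls of a fixed radius such that the concentric balls of half the radius cover, the multiplicity of the cover is uniformly bounded, and the metric coefficients and their inverses are uniformly bounded in each $C^l$; see \cite[Appendix 1]{Shubin}. On these balls we apply the Sobolev embedding and multiplication theorems in dimension $4$ and the interior estimate for the elliptic operator $d+d^*$. Taking a supremum in the first case and summing squares in the others, we obtain
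\begin{gather*}
\|u\|_{C^{1,1/2}}\le C\|u\|_{L^2_4},\qquad
\|u\otimes v\|_{L^2_4}\le C\|u\|_{L^2_4}\|v\|_{L^2_4},\\
\|u\|_{L^2_4}\le C\big(\|(d+d^*)u\|_{L^2_3}+\|u\|_{L^2}\big).
\end{gather*}
For the product we used $\sum A_\nu B_\nu\le(\sum A_\nu)(\sum B_\nu)$ for non-negative numbers. The constants do not depend on the number of balls, so they are uniform in the family.

Apply the last inequality to $u=T\xi$. By \eqref{eq:first:order} and Lemma \ref{lem:T},
\[
\|T\xi\|_{L^2_4}\le C\big(2\|d^*\xi\|_{L^2_3}+\sqrt2\,\|\xi\|_{L^2}\big)\le C'\|\xi\|_{L^2_4}.
\]
Thus $T$ extends to $L^2_4$ with uniformly bounded norm. On triples of $2$--forms of class $L^2_4$ define
\[
\Phi(\eta)=\tfrac12\,T\Big(\big(I-Q-[\eta,\eta]\big)Q^{-1}\omega\Big).
\]
For a uniform constant $C_0$ we have, in the $L^2_4$--norm,
\[
\|\Phi(0)\|\le C_0e,\qquad
\|\Phi(\eta)-\Phi(\eta')\|\le C_0\big(\|\eta\|+\|\eta'\|\big)\|\eta-\eta'\|.
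\]
If $e\le e_0=1/(8C_0^2)$, then $\Phi$ maps the closed ball of radius $2C_0e$ to itself with Lipschitz constant at most $\frac12$. Its fixed point is closed and solves \eqref{eq:main} by Lemma \ref{lem:T}.
\end{proof}

\subsection{Interior regularity}
We use the interior Schauder theorem for square first order elliptic systems $Du=w$ \cite{Douglis:Nirenberg}. If the coefficients and $w$ are in $C^{l,1/2}$ on a ball, then a $C^{1,1/2}$ solution is in $C^{l+1,1/2}$ on any smaller concentric ball, with norm at most $C(\|w\|_{C^{l,1/2}}+\|u\|_{C^0})$. Here $C$ depends only on $l$, the radii, the ellipticity constant and the $C^{l,1/2}$--norms of the coefficients.

\begin{lemma}\label{lem:regularity}
Let $\omega$ be a closed definite triple on the unit ball $B\subset\R^4$, bounded in every $C^l$, with $g_\omega$ uniformly equivalent to the Euclidean metric. Let $\eta\in C^{1,1/2}$ be a closed solution of \eqref{eq:main} with $\|\eta\|_{C^{0,1/2}}\le\Lambda$. If $\|\eta\|_{C^0}$ is small enough, then $\eta$ is smooth and
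\[
\|\eta\|_{C^l(\frac12B)}\le C_l\big(\|\eta\|_{C^0(B)}+\|Q-I\|_{C^{l+1}(B)}\big)\qquad(l\ge0).
\]
The smallness threshold and the $C_l$ depend only on $\Lambda$ and the bounds on $\omega$ and $g_\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:main} and \eqref{eq:first:order},
\[
(d+d^*)\eta+d^*\big([\eta,\eta]Q^{-1}\omega\big)=d^*\big((I-Q)Q^{-1}\omega\big).
\]
By the Leibniz rule the second term is $F_1(\eta,\nabla\eta)+F_0(\eta,\eta)$, where $F_0$ and $F_1$ are pointwise bilinear maps with coefficients bounded in every $C^l$. So the left-hand side is $D\eta$ for the linear operator
\[
Du=(d+d^*)u+F_1(\eta,\nabla u)+F_0(\eta,u).
\]
We regard $D$ as a square system from triples of even forms to triples of odd forms, with the last two terms acting on the component of degree $2$. It is uniformly elliptic when $\|\eta\|_{C^0}$ is small, and its coefficients contain no derivatives of $\eta$. Therefore a $C^{l,1/2}$--bound for $\eta$ on one ball gives, on any smaller ball,
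\[
\|\eta\|_{C^{l+1,1/2}}\le C\big(\|\eta\|_{C^0(B)}+\|Q-I\|_{C^{l+2}(B)}\big).
\]
The lemma follows by induction, starting from the assumed bound for $l=0$.
\end{proof}

\subsection{The collapsing family}
We apply Lemma \ref{lem:regularity} twice. At the scale of the fibres it gives convergence to the bubbles, and at the scale of the base it bounds the curvature.

\begin{theorem}\label{thm:precise}
Let $(\T,g_\T)$ be any flat $3$--torus, with involution $\tau$, fixed points $q_1,\dots,q_8$ and further distinct points $\pm p_1,\dots,\pm p_n$. Let $m_j,k_i\ge0$ be integers satisfying \eqref{eq:balance}. Let $M_j$ be any $D_{m_j}$ ALF space and $N_i$ any $A_{k_i-1}$ ALF space.

Then there are hyperk\"ahler metrics $g_\epsilon$, $0<\epsilon<\epsilon_0$, on the K3 surface, and covers of it by open sets $K^\epsilon,M_1^\epsilon,\dots,M_8^\epsilon,N_1^\epsilon,\dots,N_n^\epsilon$, with the following properties as $\epsilon\to0$.
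\begin{enumerate}
\item $(K^\epsilon,g_\epsilon)$ collapses to $\T^*/\tau$ with bounded curvature. More precisely, $K^\epsilon=(P|_{\{\rho>\epsilon^{1/4}\}})/\tilde\tau$, and on this set
\[
\big|g_\epsilon-(g_\T+\epsilon^2\theta^2)\big|_{g_\epsilon}\le C\epsilon^{1/2},\qquad
|\Rm(g_\epsilon)|_{g_\epsilon}\le C\epsilon^{1/2}\rho^{-2}\le C.
\]
\item $(M_j^\epsilon,\epsilon^{-2}g_\epsilon)$ converges to $M_j$ and $(N_i^\epsilon,\epsilon^{-2}g_\epsilon)$ converges to $N_i$ in $C^\infty_{loc}$.
\item $(\mathrm{K3},g_\epsilon)$ converges to $\T/\tau$ in the Gromov--Hausdorff sense, with $M_j^\epsilon$ shrinking to $q_j$ and $N_i^\epsilon$ to $\pm p_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
For small $\epsilon$, Propositions \ref{prop:error} and \ref{prop:existence} give a closed solution $\eta$ of \eqref{eq:main} on $(X_\epsilon,\omega_\epsilon)$ with $\|\eta\|_{C^{1,1/2}}\le C\epsilon^{1/2}$. Lemma \ref{lem:regularity}, applied in normal coordinate balls of a fixed radius, shows that $\eta$ is smooth and that
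\begin{equation}\label{eq:eta}
\|\eta\|_{C^l}\le C_l\,\epsilon^{1/2}\qquad(l\ge0).
\end{equation}
By Lemma \ref{lem:equation} the metric $g_\epsilon=\epsilon^2g_{\omega_\epsilon+\eta}$ is hyperk\"ahler, and by \eqref{eq:eta}
\begin{equation}\label{eq:metric}
\|\epsilon^{-2}g_\epsilon-g_{\omega_\epsilon}\|_{C^l}\le C_l\,\epsilon^{1/2}.
\end{equation}
A compact K\"ahler surface with trivial canonical bundle is a torus or a K3 surface \cite{BHPV}. By \eqref{eq:24}, $X_\epsilon$ is a K3 surface.

Define $K^\epsilon$ as in (i). Let $M_j^\epsilon$ and $N_i^\epsilon$ be the components of the complement of $\{\rho\ge2\epsilon^{1/4}\}$ in $X_\epsilon$. Each contains the region $\{r<R\}$ of the corresponding ALF space $M$. On this region $\omega_\epsilon=\omega^M$, and these regions exhaust $M$ as $\epsilon\to0$. So \eqref{eq:metric} proves (ii).

On $\{\rho>\frac12\epsilon^{1/4}\}$ we have $\omega_\epsilon=\omega^\gh$ and $V=1+O(\epsilon^{3/4})$. The first estimate in (i) thus follows from \eqref{eq:background} and \eqref{eq:metric}. For the curvature, let $\rho(y_0)>\epsilon^{1/4}$ and use the coordinates $z$ of Lemma \ref{lem:background}(ii) with $s=\kappa\rho(y_0)$. Let $\hat\omega$ and $\hat\eta$ be the lifts of $(\epsilon/s)^2\omega_\epsilon$ and $(\epsilon/s)^2\eta$ to a unit ball $B$ centred at any point over $y_0$. Then $\hat\omega$ is within $C_l\,\epsilon^{3/4}$ of the Euclidean triple in $C^l$, and $\hat\eta$ solves \eqref{eq:main} for $\hat\omega$, with $Q=I$.

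The rescaling preserves the pointwise norm of $\eta$ and multiplies that of $\nabla\eta$ by $s/\epsilon\le C/\epsilon$. So \eqref{eq:eta} gives $|\hat\eta|\le C\epsilon^{1/2}$ and $|\partial\hat\eta|\le C\epsilon^{-1/2}$. Consequently
\[
|\hat\eta(z)-\hat\eta(z')|\le C\min\big\{\epsilon^{1/2},\,\epsilon^{-1/2}|z-z'|\big\}\le C|z-z'|^{1/2}.
\]
Lemma \ref{lem:regularity} therefore applies with constants independent of $\epsilon$ and $y_0$, and yields $\|\hat\eta\|_{C^l(\frac12B)}\le C_l\,\epsilon^{1/2}$. Hence $s^{-2}g_\epsilon=g_{\hat\omega+\hat\eta}$ is within $C\epsilon^{1/2}$ of the Euclidean metric in $C^2(\frac12B)$. It follows that $|\Rm(g_\epsilon)|\le C\epsilon^{1/2}s^{-2}$ on the fibre over $y_0$, which completes (i).

Finally, each piece $\{r<3R\}$ has $g_\epsilon$--diameter $O(\epsilon R)$. Any other point of $M_j^\epsilon$ or $N_i^\epsilon$ is joined to that piece by a horizontal radial path of length $O(\epsilon^{1/4})$. So these $n+8$ sets have diameter $O(\epsilon^{1/4})$, as do the corresponding balls in $\T/\tau$. On $K^\epsilon$, up to a factor $1+O(\epsilon^{1/2})$ in lengths, the projection to $\T/\tau$ is a Riemannian submersion with circle fibres of length $2\pi\epsilon$. This proves (iii).
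\end{proof}

Theorem \ref{thm:main} follows. Normalise the given spaces as in Definition \ref{def:ALF}. By \eqref{eq:Euler}, their Euler characteristics add up to $24$ exactly when \eqref{eq:balance} holds, so Theorem \ref{thm:precise} applies with any choice of torus and of the points $p_i$.

\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Bazaikin} Ya.~V.~Bazaikin, \emph{Special K\"ahler metrics on complex line bundles and the geometry of K3-surfaces}, arXiv:0804.1858.

\bibitem{Chen:Chen} G.~Chen and X.~Chen, \emph{Gravitational instantons with faster than quadratic curvature decay (II)}, J. Reine Angew. Math. \textbf{756} (2019), 259--284; arXiv:1508.07908.

\bibitem{CVZ} G.~Chen, J.~Viaclovsky and R.~Zhang, \emph{Collapsing Ricci-flat metrics on elliptic K3 surfaces}, arXiv:1910.11321.

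\bibitem{Donaldson:forms} S.~K.~Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, in: Inspired by S.~S.~Chern, Nankai Tracts Math. \textbf{11}, World Scientific, 2006, 153--172.

\bibitem{Donaldson:Kummer} S.~K.~Donaldson, \emph{Calabi--Yau metrics on Kummer surfaces as a model gluing problem}, arXiv:1007.4218.

\bibitem{Donaldson:Sullivan} S.~K.~Donaldson and D.~P.~Sullivan, \emph{Quasiconformal $4$--manifolds}, Acta Math. \textbf{163} (1989), 181--252.

\bibitem{Douglis:Nirenberg} A.~Douglis and L.~Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 503--538.

\bibitem{Foscolo} L.~Foscolo, \emph{ALF gravitational instantons and collapsing Ricci-flat metrics on the K3 surface}, J. Differential Geom. \textbf{112} (2019), 79--120; arXiv:1603.06315.

\bibitem{Gibbons:Hawking} G.~W.~Gibbons and S.~W.~Hawking, \emph{Gravitational multi-instantons}, Phys. Lett. B \textbf{78} (1978), 430--432.

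\bibitem{Hattori} K.~Hattori, \emph{The energy of maps accompanying the collapsing of the K3 surface to a flat $3$--dimensional orbifold}, arXiv:2410.15545.

\bibitem{HSVZ} H.-J.~Hein, S.~Sun, J.~Viaclovsky and R.~Zhang, \emph{Nilpotent structures and collapsing Ricci-flat metrics on the K3 surface}, J. Amer. Math. Soc. \textbf{35} (2022), 123--209.

\bibitem{Hitchin} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem{Joyce} D.~D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{Minerbe:ALF} V.~Minerbe, \emph{On the asymptotic geometry of gravitational instantons}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 883--924.

\bibitem{Minerbe:Ak} V.~Minerbe, \emph{Rigidity for multi-Taub-NUT metrics}, J. Reine Angew. Math. \textbf{656} (2011), 47--58.

\bibitem{Page} D.~N.~Page, \emph{A periodic but nonstationary gravitational instanton}, Phys. Lett. B \textbf{100} (1981), 313--315.

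\bibitem{Picard:Trinca} S.~Picard and F.~Trinca, \emph{Special Lagrangian submanifolds and circle collapse on K3}, arXiv:2606.02885.

\bibitem{Salm} W.~A.~Salm, \emph{Construction of gravitational instantons with non-maximal volume growth via codimension-1 collapse}, arXiv:2406.16318.

\bibitem{Schroers:Singer} B.~J.~Schroers and M.~A.~Singer, \emph{$D_k$ gravitational instantons as superpositions of Atiyah--Hitchin and Taub--NUT geometries}, arXiv:2004.02759.

\bibitem{Sen} A.~Sen, \emph{A note on enhanced gauge symmetries in M- and string theory}, J. High Energy Phys. \textbf{09} (1997), 001.

\bibitem{Shubin} M.~A.~Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque \textbf{207} (1992), 35--108.

\bibitem{Sun:Zhang} S.~Sun and R.~Zhang, \emph{Collapsing geometry of hyperk\"ahler $4$--manifolds and applications}, arXiv:2108.12991.

\end{thebibliography}

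\end{document}
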